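# Flavor changing scalar interactions in photon-photon collisions: the general one-loop amplitude and a top charge asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the one-loop Higgs-induced amplitude for $\gamma\gamma\to t\bar c$ in the most general two-Higgs-doublet model, with arbitrary masses, mixing angles, CP phases and polarizations. It reduces to a single integral of elementary functions. For two aligned heavy neutral bosons with overlapping resonances, we obtain the $t\bar c$ and $\bar tc$ rates separately in closed form, and we find the exact range of their asymmetry over all photon polarizations. At a Higgs mass of 250 GeV the asymmetry reaches 90% with circular polarization. With unpolarized photons it is CP violating and reaches 22%. These effects are large where the same-sign top signal at the LHC is suppressed.

PACS numbers: 11.30.Er, 11.30.Hv, 12.60.Fr, 14.65.Ha

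## I. Introduction

Meson mixing leaves little room for flavor changing scalar interactions among the light quarks, but the limits on the top-charm couplings are much weaker. Such couplings appear at tree level in the two-Higgs-doublet model without a discrete symmetry (THDM III) [1]. There are two of them, $\rho_{tc}$ and $\rho_{ct}$. $B$ physics favors a small $\rho_{ct}$ but allows a sizable $\rho_{tc}$ [2]. The main LHC signal of $\rho_{tc}$, same-sign top production, vanishes when the heavy neutral bosons $H$ and $A$ have equal masses and widths [3]. A probe of this degenerate region is therefore needed.

Atwood, Reina and Soni [4] found a very small rate for $e^+e^-\to t\bar c$. Hou and Lin [5] proposed the resonant process $\gamma\gamma\to H,A\to t\bar c+\bar tc$ and treated each boson as a separate narrow resonance. Jiang et al. [6] then evaluated all one-loop diagrams. They assumed degenerate Higgs bosons, no scalar mixing, real symmetric couplings and unpolarized photons, and expressed the amplitude through forty form factors built from tensor integrals. Predictions of other models are compared in Ref. [7].

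The closest later amplitudes are those of Ref. [8], for one neutral scalar, and Ref. [9], for a charged scalar with one external fermion massless. Both use Passarino–Veltman coefficients. Rates for $gg\to H,A\to t\bar c$ were recently studied in the CP conserving model [10].

Interference between neutral Higgs bosons has been studied for top-charm production in $WW$ fusion [11] and for $\gamma\gamma\to t\bar t$ with definite helicities [12]. Its resonant enhancement of CP violation was developed in Refs. [13,14], whose propagator-matrix method we use. A CP asymmetry between the flavor violating decays $h\to\tau^\pm\mu^\mp$ was proposed in Ref. [15].

In this paper we remove all the restrictions of Ref. [6] and give an amplitude that needs no tensor reduction. We then derive the charge-resolved resonant rates and a sharp bound on their asymmetry. To our knowledge neither has been given before. The asymmetry vanishes for the symmetric couplings of Ref. [6], but it is of order one for $|\rho_{ct}|\ll|\rho_{tc}|$. Section II contains the calculation, and Sec. III gives numerical values and a summary. The loop functions are listed and derived in the Appendix.

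## II. Calculation

We use the basis in which only one doublet has a vacuum expectation value,

$$
\phi_1=\begin{pmatrix}G^+\\ (v+\varphi_1+iG^0)/\sqrt2\end{pmatrix},\qquad
\phi_2=\begin{pmatrix}H^+\\ (\varphi_2+i\varphi_3)/\sqrt2\end{pmatrix},\qquad
\varphi_j=\sum_kO_{jk}h_k. \tag{1}
$$

Here $O$ is an arbitrary rotation and $h_k$ has mass $m_k$. The couplings we need are

$$
\mathcal L=-h_k\,\bar u_i\Lambda^k_{ij}u_j-\left(H^-\bar d_i\Lambda^-_{ij}u_j+{\rm h.c.}\right)-\mu_kh_kH^+H^-, \tag{2}
$$

$$
\Lambda^k_{ij}=O_{1k}\frac{m_i}{v}\delta_{ij}+\frac{\omega_k^*\rho_{ij}P_R+\omega_k\rho_{ji}^*P_L}{\sqrt2},\qquad
\Lambda^-=\rho^{D\dagger}V^\dagger P_L-V^\dagger\rho P_R, \tag{3}
$$

where $\omega_k=O_{2k}+iO_{3k}$ and $V$ is the CKM matrix. The neutral couplings of down quarks and leptons follow from $\rho\to\rho^D,\rho^E$ and $\omega_k\leftrightarrow\omega_k^*$. All three $\rho$ matrices are arbitrary and complex.

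Let $k_1,k_2$ be the photon momenta, $P$ the top momentum and $-p$ the anticharm momentum. We put

$$
q=p+k_1=P-k_2,\qquad \hat s=2k_1\cdot k_2,\qquad \hat t=q^2,\qquad \hat u=(p+k_2)^2. \tag{4}
$$

The usual center-of-mass polarization vectors satisfy $\epsilon_i\cdot k_j=0$ for all $i,j$. We abbreviate

$$
e_i=\epsilon_i\cdot p,\qquad \eta=\epsilon_1\cdot\epsilon_2,\qquad f_i={\not}k_i{\not}\epsilon_i,\qquad W_i=2e_i+f_i. \tag{5}
$$

For equal photon helicities $\lambda=\pm1$ one has $|\eta|=1$. For opposite helicities $\eta=0$.

There are two classes of one-loop diagrams. In the first, the open quark line emits and reabsorbs a boson. There is no $\gamma W^\pm H^\mp$ vertex, and $Z$ and $G^0$ conserve flavor. The $W^\pm$ and $G^\pm$ exchanges therefore give just the GIM-suppressed standard model amplitude, which is independent of the new parameters and which we omit. The remaining loops contain a fermion $F$ and a scalar $S$, with $(F,S)=(u_i,h_k)$ or $(d_i,H^+)$.

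In the second class, a tree-level $h_k\bar tc$ vertex is joined to a closed loop. A closed loop with one photon vanishes by transversality. One with no photon is a tadpole, which drops out as shown below. Thus

$$
\mathcal M=\frac{\alpha}{4\pi}\,\bar u_t\left[\sum_{(F,S)}\bar\Lambda^S_{Ft}\,(T_{12}+T_{21})\,\Lambda^S_{Fc}-\hat s\,\eta\sum_k\frac{\Lambda^k_{tc}\,g_k}{\hat s-m_k^2}\right]v_c, \tag{6}
$$

where $\bar\Lambda=\gamma^0\Lambda^\dagger\gamma^0$ and $T_{21}$ is $T_{12}$ with the photons exchanged. The $\bar tc$ amplitude follows from $t\leftrightarrow c$. We now calculate $T_{12}$ and $g_k$.

Let $F$ and $S$ have masses $m,M$ and charges $Q_F,Q_S$, with $Q_F+Q_S=Q=2/3$. We treat the photons as a background field. After removing the factors of $e$, a particle of charge $Q_I$ has $\Pi_I=i\partial+Q_I\sum_i\epsilon_ie^{-ik_i\cdot x}$. The loop is the position-space product of the two propagators

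$$
\frac1{m^2-{\not}\Pi_F^{\,2}}\,({\not}\Pi_F+m)\qquad\text{and}\qquad\frac1{M^2-\Pi_S^2}, \tag{7}
$$

with the fermion written in second-order form [16]. We call its terms with no photon, one photon and two photons $\int_0^1dz\,K_0$, $\int_0^1dz\,K_i$ and $\int_0^1dz\,(K_{12}+K_{21})$. The variable $z$ is the total Feynman parameter of the scalar line.

The reducible diagrams are included by placing this kernel between solutions $\bar\psi_t,\psi_c$ of the Dirac equation in the background. These also solve the squared equation, whose one-photon and two-photon vertices are $QW_i$ and $2Q^2\eta$. With $d_t=m_t^2-\hat t$ and $d_c=m_c^2-\hat t$, the terms belonging to the ordering $12$ are

$$
\psi_c:\ \left[1+\frac{QW_1}{d_c}-\frac{Q^2(\eta+W_2W_1/d_c)}{m_t^2-m_c^2}\right]v_c,\qquad
\bar\psi_t:\ \bar u_t\left[1+\frac{QW_2}{d_t}+\frac{Q^2(\eta+W_2W_1/d_t)}{m_t^2-m_c^2}\right]. \tag{8}
$$

The $W_i$ commute with $\gamma_5$, so we obtain

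$$
\begin{aligned}
T_{12}=\int_0^1dz\,\Big\{&K_{12}+\frac{QW_2K_1(p)}{d_t}+\frac{QK_2(q)W_1}{d_c}+\frac{Q^2W_2K_0(q)W_1}{d_td_c}\\
&+\frac{Q^2}{m_t^2-m_c^2}\Big[\Big(\eta+\frac{W_2W_1}{d_t}\Big)K_0(p)-K_0(P)\Big(\eta+\frac{W_2W_1}{d_c}\Big)\Big]\Big\}.
\end{aligned} \tag{9}
$$

The argument of each $K$ is the quark momentum entering the loop. The explicit kernels are given in Eqs. (A.4)–(A.6).

A constant kernel $K_0=1$ cancels in Eq. (9), because $d_t-d_c=m_t^2-m_c^2$. The kernel ${\not}\Pi$ reduces to a constant by the Dirac equation and cancels too. Tadpoles and counterterms are of these two types, and so is the ultraviolet divergence, which is proportional to $z{\not}\Pi+m$. Hence the amplitude is finite and needs no subtraction.

For the closed loops we write $\Lambda^k_{ff}=s_f^k+ip_f^k\gamma_5$ and $\tau_j=\hat s/4m_j^2$. With $N_f$ the number of colors,

$$
g_k=\sum_f\frac{N_fQ_f^2}{m_f}\left[s_f^k\Phi_e(\tau_f)+i\lambda p_f^k\Phi_o(\tau_f)\right]
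+\frac{\mu_k}{4m_{H^\pm}^2}(\Phi_o-\Phi_e)(\tau_{H^\pm})+\frac{O_{1k}}{v}\Phi_W(\tau_W). \tag{10}
$$

The functions are the standard on-shell two-photon form factors [17],

$$
\Phi_e=\frac{2[\tau+(\tau-1)\Theta]}{\tau^2},\qquad \Phi_o=\frac{2\Theta}{\tau},\qquad
\Phi_W=-\frac{2\tau^2+3\tau+3(2\tau-1)\Theta}{\tau^2}. \tag{11}
$$

Here $\Theta=\arcsin^2\!\sqrt\tau$ for $\tau\le1$. For $\tau>1$, $\Theta=-\frac14\left[\ln\frac{1+\beta}{1-\beta}-i\pi\right]^2$ with $\beta=\sqrt{1-1/\tau}$. The sign of this term relative to $T_{12}$ is derived in the Appendix.

The use of $\Phi_W$ needs justification, since the off-shell $W$ loop is gauge dependent. The couplings of $h_k$ to $W^\pm$, $G^\pm$ and ghosts are $O_{1k}$ times those of a standard Higgs boson of mass $m_k$. The mass enters only through the $h_kG^+G^-$ coupling $O_{1k}m_k^2/v$. The loop therefore has the form $O_{1k}(Z_0+m_k^2Z_1)$, with tensors $Z_0,Z_1$ independent of $k$. Orthogonality of $O$ gives $\sum_kO_{1k}\Lambda^k_{tc}=0$, so

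$$
\sum_k\frac{O_{1k}\Lambda_{tc}^k\,(Z_0+m_k^2Z_1)}{\hat s-m_k^2}=(Z_0+\hat sZ_1)\sum_k\frac{O_{1k}\Lambda^k_{tc}}{\hat s-m_k^2}. \tag{12}
$$

The factor $Z_0+\hat sZ_1$ is the gauge independent on-shell vertex of a standard Higgs boson of mass $\sqrt{\hat s}$, as used in Eq. (10). Similar cancellations are known from electric dipole moments [18].

This completes the amplitude. The cross section for either charge state is

$$
\hat\sigma=\frac{3}{16\pi\hat s^2}\int d\hat t\sum_{\rm quark\ spins}|\mathcal M|^2. \tag{13}
$$

We now turn to the resonance region and take the alignment limit $O=1$, $h_2=H$, $h_3=A$. We neglect $m_c$ in the decay. By Eq. (3), the $\rho_{tc}$ term couples $t\bar c$ to $H-iA$ and the $\rho_{ct}$ term couples it to $H+iA$. These terms produce different charm helicities and do not interfere. In terms of Pauli matrices acting on $(H,A)$, the partial width matrices for $t\bar c$ and $\bar tc$ are therefore $\frac12\Gamma_{tc}(1\pm\kappa\sigma_2)$, with

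$$
\Gamma_{tc}=\frac{3\bar M}{16\pi}\left(|\rho_{tc}|^2+|\rho_{ct}|^2\right)\Big(1-\frac{m_t^2}{\bar M^2}\Big)^2,\qquad
\kappa=\frac{|\rho_{tc}|^2-|\rho_{ct}|^2}{|\rho_{tc}|^2+|\rho_{ct}|^2}, \tag{14}
$$

and $\bar M^2=(m_H^2+m_A^2)/2$.

Near the poles, the propagators in Eq. (6) are replaced by the matrix $\mathsf G=(\hat s-\mathcal H)^{-1}$ [13]. The total width matrix is real and symmetric, so a rotation diagonalizes it without changing $\sigma_2$. In that basis

$$
\mathcal H=\bar M^2+\bar M\Gamma\left[x_1\sigma_1+x_3\sigma_3-i(1+y\sigma_3)\right],\qquad
x_1^2+x_3^2=x^2,\qquad x=\frac{m_H^2-m_A^2}{2\bar M\Gamma}. \tag{15}
$$

The eigenvalues of the width matrix are $\Gamma(1\pm y)$, with $|y|<1$. The dispersive self-energies are included in the definition of $H$, $A$ and their masses.

Only photon pairs with $J_z=0$ produce the resonances. Let $\mathcal L_0=dL_{J_z=0}/d\ln\sqrt{\hat s}$ be their luminosity at $\sqrt{\hat s}=\bar M$. Averaging the two-component vector $g$ over their polarization state defines a vector $\vec n$, with $|\vec n|\le1$, and a matrix $X$:

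$$
\langle gg^\dagger\rangle=\tfrac12|g|^2(1+\vec n\cdot\vec\sigma),\qquad
X=X_0+\vec X\cdot\vec\sigma=\frac{\bar M\Gamma}{\pi}\int d\hat s\;\mathsf G\,(1+\vec n\cdot\vec\sigma)\,\mathsf G^\dagger. \tag{16}
$$

Folding Eq. (13) with the luminosity then gives

$$
\sigma(t\bar c),\ \sigma(\bar tc)=\frac{\alpha^2|g|^2}{64\pi}\,\mathcal L_0\,\frac{\Gamma_{tc}}{\Gamma}\,(X_0\pm\kappa X_2). \tag{17}
$$

Equation (17) is the leading term of the pole expansion. If the couplings $\rho$ and $\mu_{2,3}$ are scaled by a small factor $\delta$ at fixed $x$, it is of order $\delta^2$. The term $T_{12}$ has no resonance pole, so its square and its interference with the peak are of order $\delta^4$. The relative corrections are thus of order $\Gamma/\bar M$, provided $\bar M$ is many widths away from thresholds and from the end of the photon spectrum.

To find $X$, we use $\mathcal H\mathsf G=\hat s\mathsf G-1$ and $\int d\hat s\,\mathsf G=-i\pi$. The second relation holds for symmetric limits because both poles lie below the real axis. It follows that

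$$
i(\mathcal HX-X\mathcal H^\dagger)=2\bar M\Gamma\,(1+\vec n\cdot\vec\sigma),
$$

or in components,

$$
\begin{aligned}
X_0+yX_3&=1, & X_1+x_3X_2&=n_1,\\
X_2-x_3X_1+x_1X_3&=n_2,\qquad & X_3+yX_0-x_1X_2&=n_3.
\end{aligned} \tag{18}
$$

Put $c_3=1+x_3^2$, $\tilde n=n_2+x_3n_1$ and $\mathcal D=c_3(1-y^2)+x_1^2$. Eliminating $X_0$ and $X_1$ leaves $c_3X_2+x_1X_3=\tilde n$ and $(1-y^2)X_3-x_1X_2=n_3-y$. The solution gives

$$
X_0=\frac{c_3(1-yn_3)+x_1^2-yx_1\tilde n}{\mathcal D}, \tag{19}
$$

$$
\mathcal A\equiv\frac{\sigma(t\bar c)-\sigma(\bar tc)}{\sigma(t\bar c)+\sigma(\bar tc)}
=\kappa\,\frac{(1-y^2)\tilde n-x_1(n_3-y)}{c_3(1-yn_3)+x_1^2-yx_1\tilde n}. \tag{20}
$$

For every photon polarization, and whichever particles circulate in Eq. (10), the ratio $\hat{\mathcal A}=\mathcal A/\kappa=X_2/X_0$ satisfies

$$
(1+x_3^2)\,\hat{\mathcal A}^2+(x_1\hat{\mathcal A}-y)^2\le1. \tag{21}
$$

To prove this, substitute $1=X_0+yX_3$, $n_3=X_3+yX_0-x_1X_2$ and $\tilde n=c_3X_2+x_1X_3$ to obtain the identity

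$$
1-n_3^2-\frac{\tilde n^2}{c_3}=X_0^2-(x_1X_2-yX_0)^2-c_3X_2^2-\frac{\mathcal D}{c_3}X_3^2. \tag{22}
$$

The left side is nonnegative, since $\tilde n^2\le c_3(n_1^2+n_2^2)$. Dropping the last term and dividing by $X_0^2>0$ gives Eq. (21).

The bound is sharp. If $\hat{\mathcal A}$ is either value that gives equality, then $\vec n=(x_3\hat{\mathcal A},\,\hat{\mathcal A},\,y-x_1\hat{\mathcal A})$ is a unit vector, and $X=1+\hat{\mathcal A}\sigma_2$ solves Eq. (18). Two elliptically polarized photons can have any ratio of $++$ and $--$ components. They therefore realize this $\vec n$ whenever the vectors $g$ for $\lambda=\pm1$ are linearly independent, as they are for the top loop.

## III. Numerical Results and Discussion

We now let the top loop dominate Eq. (10) and keep the decays to $t\bar c$, $\bar tc$ and $t\bar t$. Write $\rho_{tt}=|\rho_{tt}|e^{i\phi}$. The fields defined by $h_e-ih_o=e^{i\phi}(H-iA)$ couple to the top quark as a pure scalar and a pure pseudoscalar. They diagonalize the width matrix, with

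$$
\Gamma(1+y)=\Gamma_{tc}+\frac{3\bar M}{16\pi}|\rho_{tt}|^2\beta^3,\qquad
\Gamma(1-y)=\Gamma_{tc}+\frac{3\bar M}{16\pi}|\rho_{tt}|^2\beta, \tag{23}
$$

where the $\beta$ terms are absent below $2m_t$. In this basis

$$
x_1=-x\sin2\phi,\qquad x_3=x\cos2\phi,\qquad g=\frac{2\sqrt2\,|\rho_{tt}|}{3m_t}\,(\Phi_e,\,-i\lambda\Phi_o).
$$

For circular polarization with mean helicity $\bar\lambda$ in the $J_z=0$ component,

$$
\vec n=\frac{\left(2\bar\lambda\,{\rm Im}\,\Phi_e^*\Phi_o,\ -2\bar\lambda\,{\rm Re}\,\Phi_e^*\Phi_o,\ |\Phi_e|^2-|\Phi_o|^2\right)}{|\Phi_e|^2+|\Phi_o|^2}. \tag{24}
$$

Below the $t\bar t$ threshold, Eq. (20) becomes

$$
\mathcal A=-\frac{\kappa}{1+x^2}\;\frac{2\bar\lambda\,\Phi_e\Phi_o+(\Phi_o^2-\Phi_e^2)\,x\sin2\phi}{\Phi_e^2+\Phi_o^2}. \tag{25}
$$

The first term conserves CP. For $\kappa=1$ and $x=0$, negative helicity photons produce mostly top quarks and positive helicity photons mostly antitops.

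The second term survives for unpolarized beams and violates CP. At any mass, the unpolarized asymmetry is

$$
\mathcal A_{CP}=\frac{\kappa\,(n_3-y)\,x\sin2\phi}{(1-yn_3)(1+x^2\cos^22\phi)+x^2\sin^22\phi},\qquad
|\mathcal A_{CP}|\le\frac{|\kappa|\,|n_3-y|}{2\sqrt{1-yn_3}}. \tag{26}
$$

The inequality holds because the denominator is at least $2|x\sin2\phi|\sqrt{1-yn_3}$. Equality is reached at $\cos2\phi=0$ and $x^2=1-yn_3$. As in neutral meson mixing, the CP conserving phase comes from the oscillation, so no absorptive part of the production loop is needed.

The table evaluates these closed formulas for $m_t=175$ GeV, $\alpha=1/137.036$, $|\rho_{tt}|=0.3$, $|\rho_{tc}|=0.5$ and $\rho_{ct}=0$. The cross section $\sigma$ is summed over both charges.

| $\bar M$ (GeV) | $\Gamma$ (GeV) | $y$ | $n_3$ | $\sigma/\mathcal L_0$ at $x=0$ (fb) | $\mathcal A$ at $x=0$, $\bar\lambda=-1$ | largest $\mathcal A_{CP}$ |
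|---|---|---|---|---|---|---|
| 250 | 0.97 | 0 | −0.445 | 4.6 | 0.90 | 0.22 |
| 300 | 1.95 | 0 | −0.494 | 6.0 | 0.87 | 0.25 |
| 400 | 4.5 | −0.088 | −0.511 | 10.4 | 0.82 | 0.22 |
| 500 | 7.2 | −0.065 | −0.322 | 6.6 | 0.90 | 0.13 |

The unpolarized Compton spectrum used in Ref. [6] has $\mathcal L_0\simeq0.41$ at $\bar M=250$ GeV and $\sqrt{s_{ee}}=355$ GeV, which gives $\sigma\simeq1.9$ fb. With $1\ {\rm ab}^{-1}$, about 400 events would contain an electron or muon that tags the top charge. The statistical error on $\mathcal A$ would be 0.05, before efficiencies and backgrounds. No analysis of the top spin is required.

For $y=0$, Eq. (19) gives $X_0=1$. The charge-summed rate is then independent of the mass splitting and agrees with the narrow-width formula of Hou and Lin [5]. For the couplings of Ref. [6], $\rho_{ij}=\sqrt{2m_im_j}/v$, the quark decay modes give $\Gamma_{tc}/\Gamma\simeq0.85$, and we find about 18 fb at the same mass and energy. Reference [6] quotes 0.11 fb. We have not traced the origin of this difference.

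The asymmetry also limits the mass splitting. Equation (21), the triangle inequality and $|\kappa|\le1$ imply

$$
\frac{|m_H-m_A|}{\Gamma}\simeq|x|\le\frac{\sqrt{1-\mathcal A^2}+|y|}{|\mathcal A|}. \tag{27}
$$

Observing $|\mathcal A|=0.8$ below the $t\bar t$ threshold would place the two bosons within $0.75\,\Gamma$ of each other. This is less than 1 GeV for the first row of the table.

The asymmetry complements the same-sign top search. For $\kappa=1$, the process $cg\to t+H/A$ prepares an eigenstate of $\sigma_2$. For $y=0$, Eq. (20) then gives the same-sign fraction $\chi=x^2/[2(1+x^2)]$, which reproduces the cancellation of Ref. [3]. The helicity-dependent term in Eq. (25) is proportional to $1-2\chi$, so it is largest where that signal vanishes.

The top loop has the same form factors $\Phi_e,\Phi_o$ for two gluons. Equation (26) and the last column of the table therefore also apply, at leading order, to resonant $gg\to t\bar c,\ \bar tc$ at the LHC.

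In summary, Eqs. (6), (9) and (10) give the Higgs-induced one-loop amplitude throughout the parameter space of the THDM III. In the aligned resonance region, Eqs. (17)–(21) give the two charge-resolved rates and the exact range of their asymmetry. Counting lepton charges is then sensitive to the chirality of the top-charm coupling, the $H$–$A$ splitting and the phase of $\rho_{tt}$. Our numbers are leading-order resonant rates at illustrative parameter points. We have not integrated the continuum numerically, included QCD corrections or studied backgrounds.

## Appendix

We first list the kernels and then derive them. Squared loop masses carry $-i0$. Define

$$
\bar z=1-z,\qquad \Delta(w)=zM^2+\bar zm^2-z\bar zw,\qquad L(w)=\ln\Delta(w),\qquad N(r)={\not}r+m.
$$

The averages of $1/\Delta$ and $\ln\Delta$ over an interval $[w,w']$ are

$$
C[w,w']=\frac{L(w)-L(w')}{z\bar z(w'-w)},\qquad
G[w,w']=\frac{\Delta(w)L(w)-\Delta(w')L(w')}{z\bar z(w'-w)}-1. \tag{A.1}
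$$

Subscripts 1 and 2 denote the intervals $[m_c^2,\hat t]$ and $[\hat t,m_t^2]$. A tilde means $\hat t\to\hat u$.

We label a box $IJ$ when photon 1 is on line $I$ and photon 2 is on line $J$. Put $\zeta=z$ for $FF$ and $FS$, $\zeta=\bar z$ for $SS$, and $\bar\zeta=1-\zeta$. For $FF$ and $SS$ we also need

$$
\Delta_3(\xi)=\Delta\big((1-\xi)m_c^2+\xi m_t^2\big)-\bar\zeta^2\hat s\,\xi(1-\xi)\equiv\bar\zeta^2\hat s\,(\xi-\xi_+)(\xi-\xi_-). \tag{A.2}
$$

With $h_\pm=\ln(1-1/\xi_\pm)$, the integrals of $1/\Delta_3$, $\xi/\Delta_3$ and $\ln\Delta_3$ over $0\le\xi\le1$ are

$$
C_3=\frac{h_+-h_-}{\bar\zeta^2\hat s(\xi_+-\xi_-)},\qquad
C_3'=\frac{\xi_+h_+-\xi_-h_-}{\bar\zeta^2\hat s(\xi_+-\xi_-)},\qquad
G_3=L(m_t^2)-2-\xi_+h_+-\xi_-h_-. \tag{A.3}
$$

Finally let $\theta_F=1$, $\theta_S=-1$, $U_i^F=2ze_i+f_i$ and $U_i^S=-2\bar ze_i$. The kernels are

$$
K_0(r)=-N(zr)\,L(r^2), \tag{A.4}
$$

$$
\begin{aligned}
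K_i(r)={}&\bar zC\,(2zQe_i+Q_Ff_i)N(zr)-zQ\,{\not}\epsilon_iL(w')\\
&+(\bar zQ_F-zQ_S)\,[G-L(w')]\Big({\not}\epsilon_i-\frac{e_i{\not}k_i}{r\cdot k_i}\Big),
\end{aligned} \tag{A.5}
$$

where $w'=(r+k_i)^2$ and $C,G$ refer to $[r^2,w']$, and

$$
\begin{aligned}
K_{12}={}&\sum_{IJ=FF,SS,FS}\theta_I\theta_JQ_IQ_J\left[U_2^JU_1^I\,\mathcal N_2-2\eta\,\mathcal N_1-(U_2^J{\not}\epsilon_1+U_1^I{\not}\epsilon_2)D_1\right]\\
&+Q_F\bar zC_2\,(2zQe_2+Q_Ff_2){\not}\epsilon_1\\
&+\eta\sum_{I=F,S}Q_I^2\,\bar\zeta\left[C_3N(zp)-\theta_I\bar\zeta C_3'({\not}k_1+{\not}k_2)\right].
\end{aligned} \tag{A.6}
$$

In the last line, $\zeta$ is that of the box $II$.

For each box, $\mathcal N_n=D_nN(l_0)+{\not}\nu_n$. To specify these quantities, write

$$
q=ak_1+bk_2+p_\perp,\qquad a=\frac{m_t^2-\hat t}{\hat s},\qquad b=\frac{\hat t-m_c^2}{\hat s},
$$

and let $E$ stand for $C$ when $n=2$ and for $-G$ when $n=1$.

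For $FF$ we have $l_0=zp_\perp-k_1$, and for $SS$ we have $l_0=q-\bar zp_\perp$. In both cases, with $R=\Delta(\hat t)-\zeta^2\hat sab$,

$$
\begin{aligned}
\nu_n&=\frac{\theta_I\bar\zeta}{\hat s}\left[(E_3-E_1)k_1-(E_3-E_2)k_2\right],\\
D_2&=\frac{\bar\zeta}{R}\left[\zeta a(C_3-C_2)+\bar\zeta(C_3-C_3')\right],\\
\frac{dD_1}{d\zeta}&=-\frac{dR}{d\zeta}D_2+\bar\zeta\left[bC_1-aC_2+(a-b-1)C_3\right].
\end{aligned} \tag{A.7}
$$

For $FS$ we have $l_0=zp_\perp+(a-1)k_1$ and $R=\Delta(p_\perp^2)$, with

$$
\begin{aligned}
\nu_n&=\frac1{\hat s}\left[\bar z(E_1-\tilde E_2)k_1+z(E_2-\tilde E_1)k_2\right],\\
D_2&=\frac{L(\hat t)+L(\hat u)-L(m_c^2)-L(m_t^2)}{\hat sR},\qquad
\frac{dD_1}{dz}=\Big(\frac{\bar zm^2}{z}-\frac{zM^2}{\bar z}\Big)D_2.
\end{aligned} \tag{A.8}
$$

Only the derivative of $D_1$ is needed. The function vanishes at $\zeta=1$ and enters Eq. (A.6) multiplied by $1$ or $\zeta$, so

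$$
\int_0^1d\zeta\,\zeta^jD_1=-\int_0^1d\zeta\,\frac{\zeta^{j+1}}{j+1}\frac{dD_1}{d\zeta},\qquad j=0,1. \tag{A.9}
$$

Equation (9) is therefore a single integral of elementary functions.

*Derivation of the kernels.* Expand Eq. (7), with $l$ the fermion loop momentum. A photon on the fermion line gives $Q_F(2\epsilon_i\cdot l+f_i)$, and one on the scalar line gives $2Q_S\,\epsilon_i\cdot(p-l)$. A two-photon vertex gives $Q_I^2\eta$ per ordering. The last factor of the fermion propagator gives either $N(l)$ or the contact term $Q_F{\not}\epsilon_i$.

Combine denominators and shift $l=l'+l_*$. In every diagram the transverse part of $l_*$ is $zp_\perp$, so a one-photon vertex on line $I$ becomes $\theta_IQ_I(U_i^I+2\epsilon_i\cdot l')$. With measure $d^dl/i\pi^{d/2}$, integrals with two, three and four denominators give $-\ln\Delta$, $1/\Delta$ and $1/\Delta^2$. We have dropped the divergent constant, which cancels in Eq. (9). A factor $l'^\mu l'^\nu$ gives $-\frac12g^{\mu\nu}$ times the preceding function in this list.

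These rules give Eq. (A.4) at once. With one photon they give

$$
\begin{aligned}
K_i={}&Q_F\Big[{\not}\epsilon_i\big(\bar zG-L(w')\big)+\bar zU_i^F\Big\langle\frac{N(zr-\bar z\xi k_i)}{\Delta}\Big\rangle\Big]\\
&-zQ_S\Big[{\not}\epsilon_iG+U_i^S\Big\langle\frac{N(zr+z\xi k_i)}{\Delta}\Big\rangle\Big],
\end{aligned}
$$

where $\Delta=\Delta((r+\xi k_i)^2)$ and $\langle\ \rangle=\int_0^1d\xi$. Using $f_i{\not}k_i=0$ and $z\bar z\langle\xi/\Delta\rangle=[G-L(w')]/(2r\cdot k_i)$ yields Eq. (A.5).

The box numerator is $(U_2^J+2\epsilon_2\cdot l')(U_1^I+2\epsilon_1\cdot l')N(l'+l_*)$. Its uncontracted term and its three contractions give the first line of Eq. (A.6), with

$$
D_n=\iint\frac1{\Delta^n},\qquad \mathcal N_n=\iint\frac{N(l_*)}{\Delta^n}.
$$

The integrals run over the two Feynman parameters left at fixed $z$. The second line of Eq. (A.6) is the contact term for photon 1, with photon 2 on either line. The third line comes from the two-photon vertices.

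For $FF$ and $SS$, let $z_0,z_2$ be the parameters of the first and last propagators on the line that absorbs the photons. They range over the triangle $z_0,z_2\ge0$, $z_0+z_2\le\bar\zeta$. With $A=\zeta a+z_0$ and $B=\zeta b-z_2$,

$$
\Delta=\Delta(\hat t)+\hat s(\zeta bz_0-\zeta az_2-z_0z_2)=R+\hat sAB,\qquad l_*=l_0+\theta_I(Ak_1+Bk_2).
$$

The integrands are now total derivatives:

$$
\frac{R}{\Delta^2}=\partial_A\frac A\Delta,\qquad
\frac{\hat sA}{\Delta^2}=-\partial_B\frac1\Delta,\qquad
\frac{\hat sA}{\Delta}=\partial_B\ln\Delta, \tag{A.10}
$$

and likewise with $A\leftrightarrow B$. The edges $z_2=0$, $z_0=0$ and $z_0+z_2=\bar\zeta$ supply the averages with subscripts 1, 2 and 3. This gives $\nu_n$ and $D_2$ in Eq. (A.7), and shows that the zeros of $R$ are removable singularities. To obtain $dD_1/d\zeta$, differentiate at fixed $A,B$. One term comes from $R$, and three come from the moving edges $B=\zeta b$, $A=\zeta a$ and $A-B=1+\zeta(a-b-1)$.

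For $FS$ the measure is $z\bar z\,d\xi_1d\xi_2$ on the unit square. With $A=a-1+\xi_1$ and $B=b+\xi_2$,

$$
\Delta=\Delta\big((p+\xi_1k_1+\xi_2k_2)^2\big)=R-z\bar z\hat sAB,\qquad l_*=l_0-\bar zAk_1+zBk_2.
$$

Equation (A.10), with $\hat s\to-z\bar z\hat s$, gives $\nu_n$ and $D_2$ in Eq. (A.8). The formula for $dD_1/dz$ follows because $\Delta/z\bar z$ depends on $z$ only through $M^2/\bar z+m^2/z$.

*Closed loops.* The same rules give the two-photon part of $(m_f^2-{\not}\Pi^2)^{-1}$ at coincident points:

$$
Q_f^2\iint_{z_0+z_2\le1}\frac{\{f_1,f_2\}+4\eta\hat s\,z_0z_2}{m_f^2-z_0z_2\hat s}
=-\frac{Q_f^2\hat s\eta}{4m_f^2}\,(\Phi_e+\lambda\gamma_5\Phi_o).
$$

We have used $\{f_1,f_2\}=-\hat s\eta(1+\lambda\gamma_5)$. Tracing with $N_fm_f\Lambda^k_{ff}$ gives the fermion term of $-\hat s\eta g_k$. Dropping the $f_i$ and multiplying by $-\mu_k$ gives the $H^\pm$ term. This fixes the relative sign in Eq. (6).

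*Checks.* The kernels pass three analytic tests.

1. Replacing $\epsilon_i$ by $k_i$ and $e_i$ by $r\cdot k_i$ in Eq. (A.5) gives the Ward identity $K_i=Q[K_0(r+k_i)-K_0(r)]$.

2. For $k_1,k_2\to0$, the parametric form of Eq. (A.6) gives
$$
K_{12}+K_{21}=Q^2\Big[\Big(\frac{2z\bar z\eta}{\Delta}+\frac{4z^2\bar z^2e_1e_2}{\Delta^2}\Big)N(zp)+\frac{2z^2\bar z}{\Delta}(e_1{\not}\epsilon_2+e_2{\not}\epsilon_1)\Big].
$$
This equals $Q^2(\epsilon_1\cdot\partial_p)(\epsilon_2\cdot\partial_p)K_0(p)$, as gauge invariance requires. It tests the $Q_F^2$, $Q_FQ_S$ and $Q_S^2$ terms separately.

3. Between spinors of equal mass $m_0$, the Gordon identity turns Eq. (A.5) into a charge term plus $f_i\,\bar z(\bar zQ_F-zQ_S)(zm_0+m)/\Delta(m_0^2)$. This is the known integrand for the scalar contribution to an anomalous magnetic moment [19].
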